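\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=28mm,right=28mm,top=24mm,bottom=28mm]{geometry}
\usepackage{amsmath,mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\OT}{(0,T)\times\Omega}
\newcommand{\Yp}{Y^*}
\newcommand{\Ypp}{Y^*_\#}
\newcommand{\vGe}{v_{\Gamma_\e}}
\newcommand{\pbe}{p_{b,\e}}
\newcommand{\ns}{\nabla^{\mathrm{s}}}
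\newcommand{\Te}{\mathcal{T}_\e}
\newcommand{\tsw}{\overset{2}{\rightharpoonup}}
\newcommand{\tss}{\overset{2}{\to}}

\title[A short proof of the Darcy law with memory]{A short proof of the Darcy law with memory for evolving microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wiedemann and Peter showed that instationary Stokes flow through a porous medium with prescribed evolving microstructure homogenises to a Darcy law with memory. We give a short, self-contained proof of their theorem which stays in the moving domain. An elementary cell-by-cell argument splits the pressure into a part bounded in $H^1_0$ and a remainder of order $\e$. After this splitting, the limit can be taken with test functions that are compactly supported in the pores. No substitute problem and no back-transformation are needed, and only one of the six convergence assumptions on the deformations is used.
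\end{abstract}
\maketitle

\section{Introduction}
The pores of a porous medium change their shape when minerals precipitate, biofilms grow or the solid matrix deforms. If the acceleration of the fluid is not negligible, the effective flow depends on the history of both the driving force and the pore geometry. Wiedemann and Peter \cite{WP25} derived the corresponding effective law rigorously, by way of a substitute problem on a fixed periodic domain.

\subsection*{Goal of this work}
Our aim is a simpler proof of their result. Let $\Oe(t)\subset\Omega\subset\R^d$ be the pore space at time $t\in[0,T]$. Its boundary consists of the pore walls $\Gamma_\e(t)$ and an outer part $\Lambda_\e(t)\subset\partial\Omega$ with unit normal $\nu$. For a viscosity $\mu>0$, the velocity $v_\e$ and the pressure $p_\e$ solve
\begin{subequations}\label{eq:Stokes}
\begin{align}
\partial_t v_\e-2\mu\e^2\div(\ns v_\e)+\nabla p_\e&=f_\e\,,\quad \div v_\e=0 &&\text{in }\Oe(t)\,,\\
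v_\e&=\vGe &&\text{on }\Gamma_\e(t)\,,\\
(-2\mu\e^2\ns v_\e+p_\e\Id)\nu&=\pbe\nu &&\text{on }\Lambda_\e(t)\,,\\
v_\e(0)&=v_\e^\init &&\text{in }\Oe(0)\,.
\end{align}
\end{subequations}

\subsection*{Homogenisation result}
Let $\Yp(t,x)$ be the limiting pore space in the unit cell at $(t,x)$, with pore walls $\Gamma(t,x)$, and let $f,p_b,v_\Gamma,v_0^\init$ be the limits of the data (see Section~\ref{sec:problem}). Extensions of $v_\e$ and $p_\e$ converge weakly to the unique solution of
\begin{subequations}\label{eq:Darcy}
\begin{align}
v(t,x)&=a^\init(t,x)+\int_0^t K(s,t,x)\,(f-\nabla p)(s,x)\dd s &&\text{in }\OT\,,\label{eq:Darcy:1}\\
\div v&=-\int_{\Yp(t,x)}\div_y v_\Gamma\dd y &&\text{in }\OT\,,\label{eq:Darcy:2}\\
p&=p_b &&\text{on }(0,T)\times\partial\Omega\,.
\end{align}
\end{subequations}
If the fluid adheres to the moving walls, the right-hand side of \eqref{eq:Darcy:2} equals $-\partial_t\Theta$, where $\Theta(t,x)=|\Yp(t,x)|$ is the porosity. The coefficients are determined by the periodic cell problem
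\begin{equation}\label{eq:cell}
\partial_t\zeta-\mu\Delta_y\zeta+\nabla_y\pi=0\,,\quad \div_y\zeta=0\quad\text{in }\Yp(t,x)\,,\qquad \zeta=0\quad\text{on }\Gamma(t,x)\,.
\end{equation}
If $\zeta_i(s,t,x,y)$ denotes its solution starting from $e_i$ at time $s$, and $\zeta_0(t,x,y)$ its solution starting from $v_0^\init$ at time $0$, then
\begin{equation}\label{eq:K}
K_{ji}(s,t,x)\coloneqq\int_{\Yp(t,x)}\zeta_i\cdot e_j\dd y\,,\qquad a^\init(t,x)\coloneqq\int_{\Yp(t,x)}\zeta_0\dd y\,.
\end{equation}

The precise statements are Theorem~\ref{thm:existence} (well-posedness and uniform bounds), Theorem~\ref{thm:twoscale} (two-scale convergence) and Theorem~\ref{thm:Darcy} (the Darcy law). They contain Theorem~4.1, Theorem~7.2 and the law (1.2) of \cite{WP25}, respectively. All references to \cite{WP25} are to its arXiv version, in which the constant $\mu$ is misplaced in the Darcy law; Remark~\ref{rem:mu} explains the correction.

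\subsection*{Homogenisation approach}
The proof rests on three observations.

First, after extension into the solid, all velocities belong to the fixed space $H^1(\Omega)^d$, and only a linear constraint moves. Korn's inequality on cubes then suffices. A single Galerkin argument (Proposition~\ref{prop:generic}) solves the microscopic problem, the cell problems and their adjoints.

Second, the extended pressure has the form $\bar q_\e+\e r_\e$, with $\bar q_\e$ bounded in $L^2(0,T;H^1_0(\Omega))$ and $r_\e$ bounded in $L^2$ (Lemma~\ref{lem:pressure}). This one estimate provides the inf--sup condition, the macroscopic pressure with its regularity and boundary values, and the microscopic pressure.

Third, with this splitting the momentum equation reads $g_\e=\e\div\sigma_\e$ in the pores, where $g_\e$ and $\sigma_\e$ are bounded in $L^2$. Its limit is $g=\div_y\sigma$. To see this, we need neither solenoidal test functions nor convergence of any Jacobian. It is enough that compact subsets of the limiting pore space eventually lie in the rescaled pore space (Lemma~\ref{lem:geometry}).

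Apart from textbook facts on Sobolev spaces, we quote three results: Korn's second inequality on the unit cube, Bogovski\u{\i}'s theorem on one fixed domain, and the basic two-scale compactness theorem.

\subsection*{Literature overview}
For a fixed microstructure, Darcy's law was justified by Tartar \cite{Tar80} and, for a connected solid, by Allaire \cite{All89}. Both control the pressure by a restriction operator. The law with memory was found formally by Lions \cite{Lio81} and proved by Allaire \cite{All92a} and Mikeli\'c \cite{Mik94}.

Evolving microstructures are usually treated by the transformation method of Peter \cite{Pet07}, which was justified by Wiedemann \cite{Wie23}. It was applied to quasi-stationary Stokes flow in \cite{WP24,GPPW24} and to \eqref{eq:Stokes} in \cite{WP25}, which contains the only earlier proof of the present theorem that we know of. That proof uses an existence theory for differential--algebraic operator equations \cite{Zim21}, a Korn inequality for transformed gradients and a right inverse of the divergence built on the restriction operator \cite{WP24}, and the commutation of transformation and homogenisation \cite{Wie23}. It then transforms the limit system back. We use none of these steps. Eden and H\"ofer \cite{EH26} also pass to the limit in the moving geometry, by a relative energy method for quasi-stationary flow around dilute spheres.

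Our tools have predecessors. The Piola transformation is standard for flow in moving domains \cite{IW77} and is used in \cite{WP25}; moving Galerkin bases appear in \cite{MT82}. Proposition~\ref{prop:generic} is a variant of Lions' regularity theorem for symmetric forms \cite{Lio61} and is close to the subdifferential approach of \cite{OY78}. Pressure splittings of the type $H^1+\e L^2$ are known for fixed porous media, where they are derived from the restriction operator \cite{Mas02,HNO26}, and for thin domains \cite{CLS20}. We construct the splitting by interpolating local means, as in the scale-splitting operators of \cite{CDG08}. What we add is a direct proof of the splitting for moving pores and normal stress conditions, and its use to localise the limit passage.

\subsection*{Organisation of this paper}
Section~\ref{sec:problem} fixes the geometry, the weak formulation and the data. Section~\ref{sec:generic} treats parabolic equations with a moving constraint. In Section~\ref{sec:existence}, we split the pressure and solve the microscopic problem. The limit $\e\to0$ is taken in Section~\ref{sec:limit}. In Section~\ref{sec:Darcy}, we derive the Darcy law and prove uniqueness. The appendix recalls two-scale convergence.

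\subsection*{Notations}
We write $Y=(0,1)^d$, $\Id$ for the identity matrix, $\partial_xu$ for the Jacobian matrix, $\nabla u$ for its transpose and $\ns u=(\nabla u+\nabla u^\top)/2$. The norm of $L^2(D)$ is $\|\cdot\|_D$. The index $\#$ indicates $Y$-periodicity, functions of $y\in Y$ are extended periodically, and a tilde denotes the extension by zero from the pore space. Weak and strong two-scale convergence are written $\tsw$ and $\tss$. Constants $C$ do not depend on $\e$ or $t$.

\section{The microscopic problem}\label{sec:problem}
All hypotheses in this section are among those of \cite{WP25} or follow from them.

\subsection*{Geometry}
Let $d\ge2$ and let $\e\in(0,1]$ run through a null sequence. The bounded open set $\Omega$ is, for every $\e$, the interior of a union of closed cells $\e(k+\overline Y)$, $k\in\Z^d$. The reference pore space $\Ypp\subset\R^d$ is open, connected and $\Z^d$-periodic, and it is locally the subgraph of a Lipschitz function. We put $\Yp\coloneqq Y\cap\Ypp$, assume $0<|\Yp|<1$, and define
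\[
\Oe\coloneqq\Omega\cap\e\Ypp\,,\qquad \Oe(t)\coloneqq\psi_\e(t,\Oe)\,,\qquad \Gamma_\e(t)\coloneqq\Omega\cap\partial\Oe(t)\,.
\]

\begin{ass}[Deformations]\label{ass:psi}\leavevmode
\begin{itemize}
\item[(R)] $\psi_\e\in C^1([0,T];C^2(\overline\Omega)^d)$, and each $\psi_\e(t,\cdot)$ is a $C^2$-diffeomorphism of $\overline\Omega$.
\item[(B)] $\det\partial_x\psi_\e\ge c_J>0$ and $|\partial_t^m\partial_x^l(\psi_\e-x)|\le C\e^{1-l}$ for $m\le1$, $l\le2$.
\item[(L)] $\psi_0-y\in L^\infty(\Omega;C^1([0,T];C^2_\#(\overline Y)^d))$, and for a.e.\ $x$ each $\psi_0(t,x,\cdot)$ is a $C^2$-diffeomorphism of $\overline Y$.
\item[(A)] $\e^{-1}(\psi_\e-x)\tss\psi_0-y$.
\end{itemize}
\end{ass}

Condition (A) is (A1) in \cite[Assumption~2.1]{WP25}; the conditions (A2)--(A6) there are not needed. Extending $\psi_0-y$ periodically turns $\psi_0(t,x,\cdot)$ into a proper local diffeomorphism of $\R^d$. It is therefore a diffeomorphism of $\R^d$ and of the torus $\R^d/\Z^d$. We set
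\[
\Ypp(t,x)\coloneqq\psi_0(t,x,\Ypp)\,,\qquad \Yp(t,x)\coloneqq Y\cap\Ypp(t,x)\,,\qquad \Gamma(t,x)\coloneqq\partial\Ypp(t,x)\,.
\]
The characteristic functions of $\Oe(t)$ and $\Ypp(t,x)$ are $\chi_\e(t,\cdot)$ and $\chi(t,x,\cdot)$, and $\Oe^T\coloneqq\{(t,x)\mid 0<t<T,\ x\in\Oe(t)\}$.

\subsection*{Assumptions on the data}
Let
\[
V_\e(t)\coloneqq\{\varphi\in H^1(\Omega)^d\mid\varphi=0\text{ a.e.\ outside }\Oe(t)\}\,.
\]
We assume that $\div v_\e^\init=0$ and that the zero extension $w_\e^\init$ of $v_\e^\init-\vGe(0)$ belongs to $V_\e(0)$. The data satisfy
\begin{subequations}\label{eq:data}
\begin{gather}
\|f_\e\|_{\Oe^T}+\|\pbe\|_{\Oe^T}+\|\nabla\pbe\|_{\Oe^T}+\|v_\e^\init\|_{\Oe(0)}+\e\|\nabla v_\e^\init\|_{\Oe(0)}\le C\,,\\
\e^{-1}\|\vGe\|_{H^1(0,T;L^2(\Omega))}+\|\nabla\vGe\|_{H^1(0,T;L^2(\Omega))}+\e\|\nabla^2\vGe\|_{\OT}\le C\,,\label{eq:data:2}
\end{gather}
\end{subequations}
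and
\begin{equation}\label{eq:data:conv}
\begin{gathered}
\widetilde{f_\e}\tsw\chi f\,,\qquad \widetilde{\pbe}\tsw\chi p_b\,,\qquad \widetilde{\nabla\pbe}\tsw\chi(\nabla p_b+\nabla_yp_{b,1})\,,\\
\nabla\vGe\tsw\nabla_yv_\Gamma\,,\qquad \widetilde{v_\e^\init}\tsw v_0^\init\,.
\end{gathered}
\end{equation}
Here $f\in L^2(\OT)^d$, $p_b\in L^2(0,T;H^1(\Omega))$, $v_0^\init\in L^2(\Omega\times Y)^d$, and $p_{b,1}$ and the components of $v_\Gamma$ lie in $L^2(\OT;H^1_\#(Y))$. We abbreviate $F_\e\coloneqq\widetilde{f_\e}-\widetilde{\nabla\pbe}$.

\subsection*{Weak formulation}
The unknowns are $w_\e=v_\e-\vGe$, extended by zero, and $q_\e=p_\e-\pbe$. Thus $v_\e=w_\e+\vGe$ is defined on all of $\Omega$, and $\widetilde{v_\e}=\chi_\e v_\e$. We seek
\[
w_\e\in H^1(0,T;L^2(\Omega)^d)\cap L^2(0,T;H^1(\Omega)^d)\,,\qquad q_\e\in L^2(\Oe^T)
\]
with $w_\e(0)=w_\e^\init$ such that, for a.e.\ $t$,
\begin{subequations}\label{eq:weak}
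\begin{gather}
\int_{\Oe(t)}\partial_tv_\e\cdot\varphi+2\mu\e^2\ns v_\e:\nabla\varphi-q_\e\div\varphi\dd x=\int_{\Oe(t)}F_\e\cdot\varphi\dd x\quad\forall\varphi\in V_\e(t)\,,\label{eq:weak:1}\\
w_\e(t)\in V_\e(t)\,,\qquad \div v_\e(t)=0\text{ in }\Oe(t)\,.\label{eq:weak:2}
\end{gather}
\end{subequations}
In \cite{WP25}, this system and the limit system \eqref{eq:twopressure} below are integrated over $t$ and $(t,x)$, respectively. The two versions are equivalent, as one sees by testing with scalar multiples of the Piola transforms \eqref{eq:Piola} of a countable dense set of reference test functions.

\section{Parabolic equations with a moving constraint}\label{sec:generic}
Let $V\subset H$ be separable real Hilbert spaces and let $(\cdot,\cdot)$ be the scalar product of $H$. Let $a$ be a symmetric non-negative bilinear form with $\|u\|_V^2=\|u\|_H^2+a(u,u)$. We consider isomorphisms $P(t)\colon V\to V$, $t\in[0,T]$, such that for all $u\in V$ and $s,t\in[0,T]$
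\begin{subequations}\label{eq:P}
\begin{align}
M^{-1}\|u\|_V\le\|P(t)u\|_V&\le M\|u\|_V\,,\label{eq:P:1}\\
\|P(t)u-P(s)u\|_H&\le M|t-s|\,\|u\|_V\,,\label{eq:P:2}\\
|a(P(t)u,P(t)u)-a(P(s)u,P(s)u)|&\le M|t-s|\,\|u\|_V^2\,.\label{eq:P:3}
\end{align}
\end{subequations}

\begin{prop}[Generic existence result]\label{prop:generic}
Let $W\subset V$ be a closed subspace, $z\in H^1(0,T;V)$, $F\in L^2(0,T;H)$ and $v^\init\in P(0)(z(0)+W)$. There is a unique $v\in H^1(0,T;H)\cap L^2(0,T;V)$ with $v(0)=v^\init$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:generic}
v(t)\in P(t)(z(t)+W)\,,\qquad (\partial_tv,\varphi)+a(v,\varphi)=(F,\varphi)\quad\forall\varphi\in P(t)W\,.
\end{equation}
The inclusion holds for every $t$, and
\begin{equation}\label{eq:generic:est}
\sup_t\|v(t)\|_V+\|\partial_tv\|_{L^2(0,T;H)}\le C(M,T)\big(\|v^\init\|_V+\|F\|_{L^2(0,T;H)}+\|\partial_tz\|_{L^2(0,T;V)}\big)\,.
\end{equation}
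\end{prop}

\begin{proof}
The difference $v$ of two solutions is an admissible test function, so $\frac12\ddt\|v\|_H^2+a(v,v)=0$. This proves uniqueness.

For $u\in H^1(0,T;V)$, we split an increment of $Pu$ or of $a(Pu,Pu)$ into the part due to the change of $u$ and the part due to the change of $P$. By \eqref{eq:P}, both functions are absolutely continuous, the first with values in $H$, and a.e.
\begin{equation}\label{eq:product}
\begin{aligned}
\|\partial_t(Pu)-P\partial_tu\|_H&\le M\|u\|_V\,,\\
\Big|\ddt a(Pu,Pu)-2a(Pu,P\partial_tu)\Big|&\le M\|u\|_V^2\,.
\end{aligned}
\end{equation}
Being bounded in $V$, the function $Pu$ is also weakly continuous, hence measurable, in $V$.

Choose increasing finite-dimensional subspaces $W_n\subset W$ with dense union which contain $P(0)^{-1}v^\init-z(0)$. We look for $v_n=P(z+c_n)$, $c_n\in H^1(0,T;W_n)$, with $v_n(0)=v^\init$ which satisfies the equation in \eqref{eq:generic} for all $\varphi\in P(t)W_n$. In a basis $(\phi_j)$ of $W_n$, this is a linear system of ordinary differential equations. Its mass matrix $(P(t)\phi_i,P(t)\phi_j)$ is continuous and positive definite, its other coefficients are bounded and its right-hand side is in $L^2$. Hence $v_n$ exists.

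We test with $\varphi=P\partial_tc_n$. By \eqref{eq:product} for $u=z+c_n$ and by \eqref{eq:P:1},
\begin{align*}
\|\varphi-\partial_tv_n\|_H&\le C(\|v_n\|_V+\|\partial_tz\|_V)\,,\\
a(v_n,\varphi)&\ge\frac12\ddt a(v_n,v_n)-C(\|v_n\|_V^2+\|\partial_tz\|_V^2)\,.
\end{align*}
Adding $\frac12\ddt\|v_n\|_H^2=(v_n,\partial_tv_n)$ and using Young's inequality, we obtain
\[
\|\partial_tv_n\|_H^2+\ddt\|v_n\|_V^2\le C\big(\|v_n\|_V^2+\|\partial_tz\|_V^2+\|F\|_H^2\big)\,.
\]
Gronwall's lemma gives \eqref{eq:generic:est} for $v_n$. A subsequence converges weakly in $H^1(0,T;H)\cap L^2(0,T;V)$ to some $v$. For every $t$, $v_n(t)\rightharpoonup v(t)$ in $H$ and thus in $V$, so the initial value, the inclusion and the estimate are preserved. The equation follows by testing with $\theta(t)P(t)\phi$, where $\theta\in L^2(0,T)$ and $\phi\in\bigcup_nW_n$.
\end{proof}

We apply this result in two settings:
\begin{align}
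H&=L^2(\Omega)^d\,,& V&=H^1(\Omega)^d\,,& a(u,\varphi)&=2\mu\e^2\int_\Omega\ns u:\nabla\varphi\dd x\,,\label{eq:setting:eps}\\
H&=L^2(Y)^d\,,& V&=H^1_\#(Y)^d\,,& a(u,\varphi)&=\mu\int_Y\nabla u:\nabla\varphi\dd y\,.\label{eq:setting:cell}
\end{align}
Korn's second inequality $\|\nabla u\|_Y\le C(\|u\|_Y+\|\ns u\|_Y)$ for $u\in H^1(Y)^d$ \cite{Nit81}, scaled to each cell of $\Omega$ and summed, shows that the norm $\|u\|_V$ in \eqref{eq:setting:eps} is equivalent to $\|u\|_\Omega+\e\|\nabla u\|_\Omega$, uniformly in $\e$.

Let $\psi=\psi_\e$ in the first setting and $\psi=\psi_0(\cdot,x,\cdot)$ in the second. Let $\Psi$ be its spatial Jacobian matrix, $J=\det\Psi$ and $G=J^{-1}\Psi$. The Piola transformation, denoted by $P_\e(t)$ and $P_0(t)$ respectively, is defined by the first of the identities
\begin{equation}\label{eq:Piola}
(P(t)u)\circ\psi=Gu\,,\qquad (\div P(t)u)\circ\psi=J^{-1}\div u\,.
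\end{equation}
The second one is Piola's identity. Thus $P(t)$ transports supports and preserves solenoidality.

\begin{lemma}[Bounds for the Piola transformation]\label{lem:Piola}
$P_\e$ satisfies \eqref{eq:P} with $M$ independent of $\e$. For a.e.\ $x$, $P_0$ satisfies \eqref{eq:P} with some $M$.
\end{lemma}

\begin{proof}
By (B), the functions $J^{\pm1}$, $\Psi^{\pm1}$, $G^{\pm1}$, $\e\partial_x(G^{\pm1})$ and their time derivatives are uniformly bounded. By density, we may assume that $u$ is smooth in $\Omega$. The chain rule gives
\[
(\e\partial_xPu)\circ\psi=\e\partial_x(Gu)\Psi^{-1}\,,\qquad (\partial_tPu)\circ\psi=(\partial_tG)u-\partial_x(Gu)\Psi^{-1}\partial_t\psi\,.
\]
The first formula and its analogue for $P^{-1}u=G^{-1}(u\circ\psi)$ give \eqref{eq:P:1}. The second gives \eqref{eq:P:2}, because $|\partial_t\psi|\le C\e$. After a change of variables, the first formula also exhibits $a(Pu,Pu)$ as the integral of a quadratic form in $(u,\e\partial_xu)$ whose coefficients have bounded time derivatives. This is \eqref{eq:P:3}. For $P_0$, the same proof applies on the torus with $\e=1$.
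\end{proof}

\section{Existence and a-priori estimates}\label{sec:existence}
We work in the setting \eqref{eq:setting:eps}. For $\hat q\in L^2(\Oe)$, extended by zero to $\R^d$, we define
\begin{equation}\label{eq:extension}
E_\e(t)\hat q\coloneqq
\begin{cases}
\hat q\circ\psi_\e(t,\cdot)^{-1}&\text{in }\Oe(t)\,,\\
|\e\Yp|^{-1}\int_{\e(k+\Yp)}\hat q\dd x&\text{in }\e(k+Y)\setminus\Oe(t)\,,\ k\in\Z^d\,.
\end{cases}
\end{equation}
This function vanishes outside $\overline\Omega$. As in \cite{WP25}, the pressure is extended by its cell-wise means:
\[
Q_\e(t)\coloneqq E_\e(t)\hat q_\e(t)\,,\qquad \hat q_\e(t)\coloneqq q_\e(t,\psi_\e(t,\cdot))\,.
\]

\begin{thm}[Existence, uniqueness and a-priori estimates]\label{thm:existence}
Problem \eqref{eq:weak} has a unique solution. Moreover, $Q_\e=\bar q_\e+\e r_\e$ with
\begin{equation}\label{eq:apriori}
\|w_\e\|_{H^1(0,T;L^2(\Omega))}+\e\|\nabla w_\e\|_{\OT}+\|\bar q_\e\|_{L^2(0,T;H^1_0(\Omega))}+\|r_\e\|_{\OT}\le C\,.
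\end{equation}
\end{thm}

The pressure estimate relies on the following classical result.

\begin{lemma}[Bogovski\u{\i}; {\cite[Theorem~III.3.1]{Gal11}}]\label{lem:Bog}
Let $U\subset\R^d$ be a bounded connected union of finitely many open sets, each star-shaped with respect to a ball. For every $g\in L^2(U)$ with mean zero, there is $\varphi\in H^1_0(U)^d$ with $\div\varphi=g$ and $\|\varphi\|_{H^1(U)}\le C(U)\|g\|_U$.
\end{lemma}

Let $\hat V_\e\coloneqq\{\varphi\in V\mid\varphi=0\text{ a.e.\ outside }\Oe\}$, so that $V_\e(t)=P_\e(t)\hat V_\e$, and put
\[
N(\hat q)\coloneqq\sup\Big\{\int_{\Oe}\hat q\div\varphi\dd x\ \Big|\ \varphi\in\hat V_\e\,,\ \|\varphi\|_V\le1\Big\}\,.
\]

\begin{lemma}[Splitting of the pressure]\label{lem:pressure}
There are bounded linear operators $I_\e\colon L^2(\Oe)\to H^1_0(\Omega)$ such that, for all $\hat q$ and $t$,
\begin{equation}\label{eq:splitting}
\|E_\e(t)\hat q-I_\e\hat q\|_\Omega+\e\|\nabla I_\e\hat q\|_\Omega\le C\e N(\hat q)\,.
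\end{equation}
Moreover, $\div\colon\hat V_\e\to L^2(\Oe)$ has a linear right inverse $B_\e$ with $\|B_\e g\|_V\le C\|g\|_{\Oe}$.
\end{lemma}

\begin{proof}
By (B), there is $R\ge1$ with $|\psi_\e-x|\le(R-1)\e$. We fix a set $U$ as in Lemma~\ref{lem:Bog} with
\[
\Ypp\cap(-R,R)^d\subset U\subset\Ypp\,.
\]
To find it, cover $\overline{\Ypp}\cap[-R,R]^d$ by finitely many small balls and coordinate cylinders whose intersections with $\Ypp$ are star-shaped with respect to a ball. Since $\Ypp$ is connected, these intersections can be joined by finite chains of balls in $\Ypp$. For $k\in\Z^d$, let $U_k\coloneqq\e(k+U)$, let $m_k$ be the mean of $\hat q$ over $U_k$, and put
\[
s_k\coloneqq\|\hat q-m_k\|_{U_k}\,,\qquad S^2\coloneqq\sum_ks_k^2\,.
\]
Only finitely many $s_k$ are non-zero.

\emph{Step 1: $S\le C\e N(\hat q)$.} Lemma~\ref{lem:Bog} and scaling give $\varphi_k\in H^1_0(U_k)^d$ with $\div\varphi_k=\hat q-m_k$ in $U_k$ and $\|\varphi_k\|_{U_k}+\e\|\nabla\varphi_k\|_{U_k}\le C\e s_k$. The restriction $\varphi$ of $\sum_k\varphi_k$ to $\Omega$ lies in $\hat V_\e$, and $\|\varphi\|_V\le C\e S$ because the $U_k$ have bounded overlap. Since $\hat q$ vanishes outside $\Oe$,
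\[
S^2=\sum_k\int_{U_k}\hat q\div\varphi_k\dd x=\int_{\Oe}\hat q\div\varphi\dd x\le C\e S\,N(\hat q)\,.
\]

\emph{Step 2: interpolation.} Let $Q\coloneqq E_\e(t)\hat q$ and $D_k\coloneqq\e(k+(-1,1)^d)$. The set $U_k$ contains the preimage of $D_k\cap\Oe(t)$ under $\psi_\e(t,\cdot)$. It also contains $\e(j+\Yp)$ for each of the $2^d$ cells $\e(j+Y)\subset D_k$. A change of variables on $D_k\cap\Oe(t)$ and Jensen's inequality on the rest of $D_k$ give
\begin{equation}\label{eq:local}
\|Q-m_k\|_{D_k}\le Cs_k\,.
\end{equation}
If $D_k\not\subset\Omega$, one cell of $D_k$ is disjoint from $\Omega$. There $Q=0$, so \eqref{eq:local} implies $\e^{d/2}|m_k|\le Cs_k$. Hence \eqref{eq:local} remains true for the numbers $m_k'$ which equal $m_k$ if $D_k\subset\Omega$ and $0$ otherwise.

The hat functions $\lambda_k(x)=\prod_i(1-|x_i/\e-k_i|)_+$ belong to $H^1_0(D_k)$ and satisfy $\sum_k\lambda_k=1$ and $|\nabla\lambda_k|\le C/\e$. We define $I_\e\hat q\coloneqq\sum_km_k'\lambda_k\in H^1_0(\Omega)$. Then
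\[
Q-I_\e\hat q=\sum_k(Q-m_k')\lambda_k\,,\qquad \nabla I_\e\hat q=\sum_k(m_k'-Q)\nabla\lambda_k\,.
\]
So the left-hand side of \eqref{eq:splitting} is at most $CS$, and Step~1 proves \eqref{eq:splitting}.

\emph{Step 3: the right inverse.} By \eqref{eq:splitting} and Poincar\'e's inequality in $H^1_0(\Omega)$, we have $\|\hat q\|_{\Oe}\le C\|Q\|_\Omega\le CN(\hat q)$. Since $N(\hat q)=\|\div^*\hat q\|_V$ for the Hilbert space adjoint of $\div\colon\hat V_\e\to L^2(\Oe)$, we can take $B_\e=\div^*(\div\div^*)^{-1}$.
\end{proof}

\begin{rem}\label{rem:extension}
The extension enters only through \eqref{eq:local}. After enlarging $R$, one may equally fill the solid part of each cell of $\Omega$ with the mean of $q_\e$ over any subset of $\Oe(t)$ of measure at least $c\e^d$ that lies within distance $C\e$ of the cell. This includes the mean over $\Oe(t)\cap\e(k+Y)$ whenever these sets do not degenerate, for instance if $\psi_\e$ preserves the cells. In general they may be empty.
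\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{The constraint.} Let $h\coloneqq\vGe(t,\psi_\e(t,x))$, so that
\[
\partial_th=(\partial_t\vGe)\circ\psi_\e+((\partial_x\vGe)\circ\psi_\e)\,\partial_t\psi_\e\,.
\]
By \eqref{eq:data:2} and (B), $h$ and $\partial_th$ are of order $\e$ in $L^2(\OT)$ and their gradients are of order $1$. Since $G^{-1}$, $\e\partial_x(G^{-1})$ and their time derivatives are bounded, $\hat v_{\Gamma}\coloneqq P_\e^{-1}\vGe=G^{-1}h$ is bounded in $H^1(0,T;H^1(\Omega)^d)$. We set
\[
z\coloneqq\hat v_\Gamma-B_\e\big((\div\hat v_\Gamma)|_{\Oe}\big)\,,\qquad W\coloneqq\{\phi\in\hat V_\e\mid\div\phi=0\}\,.
\]
Then $z$ is bounded in $H^1(0,T;V)$. By \eqref{eq:Piola}, condition \eqref{eq:weak:2} is equivalent to $v_\e(t)\in P_\e(t)(z(t)+W)$.

\emph{The velocity.} The initial value $w_\e^\init+\vGe(0)$ satisfies this constraint and is bounded in $V$ by \eqref{eq:data}. Proposition~\ref{prop:generic} with $F=F_\e$ and Lemma~\ref{lem:Piola} give a unique $v_\e$ which satisfies \eqref{eq:weak} for solenoidal $\varphi$. They also give the bounds on $w_\e$ in \eqref{eq:apriori}.

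\emph{The pressure.} For a.e.\ $t$, the functional
\[
\ell_t(\phi)\coloneqq(\partial_tv_\e-F_\e,P_\e(t)\phi)+a(v_\e,P_\e(t)\phi)\,,\qquad \phi\in\hat V_\e\,,
\]
vanishes on $W$, so $\ell_t(\phi)=\ell_t(B_\e\div\phi)$. Hence the Riesz representative $\hat q_\e(t)\in L^2(\Oe)$ of $\ell_t\circ B_\e$, which is measurable in $t$, is the unique function with $\ell_t(\phi)=\int_{\Oe}\hat q_\e\div\phi\dd x$ for all $\phi\in\hat V_\e$. By \eqref{eq:Piola}, this identity is \eqref{eq:weak:1} for $q_\e=\hat q_\e\circ\psi_\e^{-1}$. Finally,
\[
N(\hat q_\e(t))=\|\ell_t\|\le C(\|\partial_tv_\e\|_H+\|F_\e\|_H+\|v_\e\|_V)
\]
is bounded in $L^2(0,T)$. Lemma~\ref{lem:pressure} gives the splitting with $\bar q_\e\coloneqq I_\e\hat q_\e$.
\end{proof}

\section{Homogenisation in the evolving domain}\label{sec:limit}
The limit problem is an instationary two-pressure Stokes system. Let
\[
V(t,x)\coloneqq\{\varphi\in H^1_\#(Y)^d\mid\varphi=0\text{ a.e.\ outside }\Ypp(t,x)\}\,.
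\]
We seek $v_0\in L^2(\OT;H^1_\#(Y)^d)\cap H^1(0,T;L^2(\Omega\times Y)^d)$ with $v_0(0)=v_0^\init$, $q\in L^2(0,T;H^1_0(\Omega))$, and $q_1\in L^2(\OT\times Y)$ with $q_1=\chi q_1$ and $\int_Yq_1\dd y=0$, such that for a.e.\ $(t,x)$
\begin{subequations}\label{eq:twopressure}
\begin{gather}
\begin{multlined}[b][0.85\textwidth]
\int_Y\partial_tv_0\cdot\varphi+\mu\nabla_yv_0:\nabla_y\varphi+\nabla q\cdot\varphi-q_1\div_y\varphi\dd y\\
=\int_Y(f-\nabla p_b-\nabla_yp_{b,1})\cdot\varphi\dd y\qquad\forall\varphi\in V(t,x)\,,
\end{multlined}\label{eq:twopressure:1}\\
v_0(t,x,\cdot)\in V(t,x)\,,\qquad \div_yv_0=0\,,\label{eq:twopressure:2}
\end{gather}
and, in the sense of distributions,
\begin{equation}\label{eq:twopressure:3}
\div_x\int_Yv_0\dd y=-\int_{\Yp(t,x)}\div_yv_\Gamma\dd y\,.
\end{equation}
\end{subequations}

\begin{thm}[Two-scale convergence]\label{thm:twoscale}
System \eqref{eq:twopressure} has a unique solution $(v_0,q,q_1)$, and
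\[
w_\e\tsw v_0\,,\qquad \widetilde{v_\e}\tsw v_0\,,\qquad Q_\e\tsw q\,.
\]
In particular, $w_\e$ and $\widetilde{v_\e}$ converge weakly in $L^2(\OT)^d$ to $v\coloneqq\int_Yv_0\dd y$, and $Q_\e\rightharpoonup q$ in $L^2(\OT)$.
\end{thm}

We write $x_\e\coloneqq\e\lfloor x/\e\rfloor$ for the corner of the cell containing $x$. For a function $u$ on $\OT$, extended by zero, the unfolding is $\Te u(t,x,y)\coloneqq u(t,x_\e+\e y)$, $y\in\R^d$. The following lemma is all that we need to know about the convergence of the geometry.

\begin{lemma}[Convergence of the pores]\label{lem:geometry}
Every subsequence has a further subsequence along which the following holds for a.e.\ $(t,x)$. If $\mathcal K\subset\R^d\setminus\Gamma(t,x)$ is compact, then $\Te\chi_\e(t,x,\cdot)=\chi(t,x,\cdot)$ on $\mathcal K$ for all small $\e$.
\end{lemma}

\begin{proof}
Let $\Phi_\e\coloneqq y+\Te(\e^{-1}(\psi_\e-x))$. By (A) and Lemma~\ref{lem:twoscale}, there is a subsequence with $\Phi_\e(t,x,\cdot)\to\psi_0(t,x,\cdot)$ in $L^2_{\mathrm{loc}}(\R^d)$ for a.e.\ $(t,x)$. We fix such a point and suppress it. On any given ball and for small $\e$, we have $x_\e+\e y\in\Omega$ and
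\[
x_\e+\e\Phi_\e(y)=\psi_\e(t,x_\e+\e y)\,.
\]
By (B), the maps $\Phi_\e$ are therefore equi-Lipschitz there, and they converge locally uniformly.

Suppose that $\Te\chi_\e(z_\e)\ne\chi(z_\e)$ for points $z_\e\in\mathcal K$ along a subsequence. We may assume that $z_\e\to z\in\mathcal K$. Write $x_\e+\e z_\e=\psi_\e(t,x_\e+\e y_\e)$. Then $|y_\e-z_\e|\le C$ by (B) and $\Phi_\e(y_\e)=z_\e$, so $y_\e\to y\coloneqq\psi_0^{-1}(z)\notin\partial\Ypp$. By the definition of $\Oe(t)$, for small $\e$,
\[
\Te\chi_\e(z_\e)=\mathbf 1_{\Ypp}(y_\e)=\mathbf 1_{\Ypp}(y)=\chi(z)=\chi(z_\e)\,,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoscale}]
Uniqueness is shown independently in Lemma~\ref{lem:unique}. It thus suffices to prove that every subsequence has a further subsequence which converges to a solution. By \eqref{eq:apriori} and Lemma~\ref{lem:twoscale}, we may assume that Lemma~\ref{lem:geometry} applies and that
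\begin{gather*}
w_\e\tsw v_0\,,\qquad \partial_tw_\e\tsw\partial_tv_0\,,\qquad \e\nabla w_\e\tsw\nabla_yv_0\,,\\
\bar q_\e\tsw q\,,\qquad \nabla\bar q_\e\tsw\nabla q+\nabla_y\bar q_1\,,\qquad r_\e\tsw r\,,
\end{gather*}
with $v_0$ and $q$ in the required spaces. Then $Q_\e=\bar q_\e+\e r_\e\tsw q$. The terms $\vGe$, $\partial_t\vGe$, $\e\nabla\vGe$ and $\vGe(0)$ tend to zero in $L^2$, so $\widetilde{v_\e}\tsw v_0$. Since $\Te w_\e\rightharpoonup v_0$ in $H^1(0,T;L^2(\Omega\times Y)^d)$, we also get $v_0(0)=v_0^\init$.

\emph{The constraints.} As $\Gamma(t,x)$ is a null set, $\Te\chi_\e\to\chi$ boundedly and almost everywhere. By \eqref{eq:weak:2},
\[
w_\e=\chi_\e w_\e\,,\qquad \div w_\e=-\chi_\e\div\vGe\tsw-\chi\div_yv_\Gamma\,.
\]
The first identity gives $v_0=\chi v_0$. The second gives \eqref{eq:twopressure:3} and, after multiplication by $\e$, also $\div_yv_0=0$.

\emph{The momentum equation.} We insert the splitting of the pressure into \eqref{eq:weak:1} and integrate the term with $\bar q_\e\in H^1_0(\Omega)$ by parts. For a.e.\ $t$, this yields
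\begin{equation}\label{eq:local:eps}
\int_\Omega g_\e\cdot\varphi+\sigma_\e:\e\nabla\varphi\dd x=0\qquad\forall\varphi\in V_\e(t)\,,
\end{equation}
where
\begin{align*}
g_\e&\coloneqq\partial_tv_\e+\nabla\bar q_\e-F_\e\ \tsw\ g\coloneqq\partial_tv_0+\nabla q+\nabla_y\bar q_1-\chi(f-\nabla p_b-\nabla_yp_{b,1})\,,\\
\sigma_\e&\coloneqq2\mu\e\ns v_\e-r_\e\Id\ \tsw\ \sigma\coloneqq2\mu\ns_yv_0-r\Id\,.
\end{align*}
For $\phi\in C_c^\infty(\R^d)^d$, Lemma~\ref{lem:twoscale} shows that
\[
\rho_\e\coloneqq\int_{\R^d}\Te g_\e\cdot\phi+\Te\sigma_\e:\nabla\phi\dd y\ \rightharpoonup\ \rho\coloneqq\int_{\R^d}g\cdot\phi+\sigma:\nabla\phi\dd y
\]
in $L^2(\OT)$. At a.e.\ $(t,x)$ with $\supp\phi\subset\Ypp(t,x)$, Lemma~\ref{lem:geometry} shows that $\phi((\,\cdot-x_\e)/\e)\in V_\e(t)$ for small $\e$. Then $\rho_\e(t,x)=0$ by \eqref{eq:local:eps}. A weak limit vanishes a.e.\ on the set where the sequence is eventually zero, so $\rho=0$ at almost all of these points.

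We let $\phi$ run through a countable $H^1$-dense subset of $C_c^\infty(B)^d$ for every ball $B$ with rational centre and radius. A partition of unity then gives, for a.e.\ $(t,x)$,
\[
\int_{\R^d}g\cdot\phi+\sigma:\nabla\phi\dd y=0\qquad\forall\phi\in C_c^\infty(\Ypp(t,x))^d\,.
\]
Let $\eta\in C_c^\infty(\R^d)$ satisfy $\sum_k\eta(\cdot+k)=1$ and let $\varphi\in V(t,x)$. Since $\Ypp(t,x)$ has a Lipschitz boundary, $\eta\varphi$ is an $H^1$-limit of such $\phi$ with uniformly bounded supports. By periodicity, we obtain
\[
\int_Yg\cdot\varphi+\sigma:\nabla_y\varphi\dd y=0\,.
\]
For periodic fields, $\int_Y\nabla_yv_0^\top:\nabla_y\varphi\dd y=\int_Y\div_yv_0\div_y\varphi\dd y=0$. Hence this is \eqref{eq:twopressure:1} with $q_1\coloneqq\chi(\bar q_1+r-c)$, where $c(t,x)$ is the mean of $\bar q_1+r$ over $\Yp(t,x)$.
\end{proof}

\section{The Darcy law with memory}\label{sec:Darcy}
We fix $x$ outside a null set and work in the setting \eqref{eq:setting:cell}. Let
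\[
W(t)\coloneqq\{\varphi\in V(t,x)\mid\div\varphi=0\}
\]
and let $H(t)$ be its closure in $H$. By \eqref{eq:Piola}, $W(t)=P_0(t)W$, where $W$ is the corresponding space for $\Ypp$. So Proposition~\ref{prop:generic} applies with $z=0$. We call its solutions \emph{strong solutions} of the cell problem with force $F$.

The initial values $e_i$ do not belong to $W(s)$, so a weaker notion is needed. A \emph{weak solution} with value $u^\init\in H$ at time $s$ and force $F\in L^2(s,T;H)$ is a function $u\in C([s,T];H)\cap L^2(s,T;V)$ with $u(t)\in W(t)$ for a.e.\ $t$ such that
\begin{equation}\label{eq:cell:weak}
(u(t),\varphi(t))+\int_s^ta(u,\varphi)-(u,\partial_\tau\varphi)\dd\tau=(u^\init,\varphi(s))+\int_s^t(F,\varphi)\dd\tau
\end{equation}
for all $t\in[s,T]$ and all $\varphi\in H^1(s,t;H)\cap L^2(s,t;V)$ with $\varphi(\tau)\in W(\tau)$ for every $\tau$. For $F=0$, this is the weak form of \eqref{eq:cell}, with the pressure eliminated as usual. Strong solutions are weak solutions, by integration by parts.

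\begin{lemma}[Cell problems and Duhamel's formula]\label{lem:Duhamel}
For $F=0$ and every $u^\init\in H$, there is a unique weak solution $u(t)=S(t,s)u^\init$. The operators $S(t,s)\colon H\to H(t)$ are linear contractions, strongly continuous in $t$ and weakly continuous in $s$. Every weak solution with initial time $0$ and force $F$ satisfies
\begin{equation}\label{eq:Duhamel}
u(t)=S(t,0)u^\init+\int_0^tS(t,s)F(s)\dd s\,,\qquad t\in[0,T]\,.
\end{equation}
\end{lemma}

\begin{proof}
For $u^\init\in W(s)$ and $F=0$, the strong solution satisfies
\[
\|u(t)\|_H^2+2\int_s^ta(u,u)\dd\tau=\|u^\init\|_H^2\,.
\]
By density, the solution map extends to $H(s)$, with values in $C([s,T];H)\cap L^2(s,T;V)$. For general $u^\init$, we first project orthogonally onto $H(s)$, which does not change \eqref{eq:cell:weak}. This constructs $S(t,s)$.

Now fix $t$ and $\xi\in W(t)$. Proposition~\ref{prop:generic} for the family $\tau\mapsto P_0(t-\tau)$ gives an admissible test function $\varphi_\xi$ on $[0,t]$ with $\varphi_\xi(t)=\xi$ and $a(\varphi_\xi,\phi)=(\partial_\tau\varphi_\xi,\phi)$ for a.e.\ $\tau$ and all $\phi\in W(\tau)$. Taking $\phi=u(\tau)$ reduces \eqref{eq:cell:weak} to
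\begin{equation}\label{eq:duality}
(u(t),\xi)=(u^\init,\varphi_\xi(s))+\int_s^t(F,\varphi_\xi)\dd\tau\,.
\end{equation}
This determines $u(t)$ for a.e.\ $t$, which proves uniqueness. For $F=0$, it reads $(S(t,s)u^\init,\xi)=(u^\init,\varphi_\xi(s))$, which proves the weak continuity in $s$. Inserting this identity into \eqref{eq:duality} shows that both sides of \eqref{eq:Duhamel} have the same scalar product with every $\xi\in W(t)$. Both sides lie in $H(t)$ for a.e.\ $t$ and are continuous in $t$, so they coincide.
\end{proof}

We can now define $\zeta_i(s,t,x,\cdot)\coloneqq S(t,s)e_i$ and $\zeta_0(t,x,\cdot)\coloneqq S(t,0)v_0^\init(x,\cdot)$, and then $K$ and $a^\init$ by \eqref{eq:K}. By a solution of \eqref{eq:Darcy} we mean a pair with $v\in L^2(\OT)^d$ and $p-p_b\in L^2(0,T;H^1_0(\Omega))$ which satisfies \eqref{eq:Darcy:1} a.e.\ and \eqref{eq:Darcy:2} in the sense of distributions.

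\begin{lemma}[Separation of the variables]\label{lem:separation}
The kernel $K$ is measurable and $|K_{ji}|\le1$. If $(v_0,q,q_1)$ solves \eqref{eq:twopressure} and $p\coloneqq q+p_b$, then
\begin{equation}\label{eq:v0}
v_0(t,x,\cdot)=\zeta_0(t,x,\cdot)+\sum_{i=1}^d\int_0^t\zeta_i(s,t,x,\cdot)\,(f_i-\partial_{x_i}p)(s,x)\dd s\,,
\end{equation}
and $(\int_Yv_0\dd y,\,p)$ solves \eqref{eq:Darcy}.
\end{lemma}

\begin{proof}
For $\varphi\in W(t)$, the terms with $q_1$ and $p_{b,1}$ in \eqref{eq:twopressure:1} vanish. Hence, for a.e.\ $x$, $v_0(\cdot,x,\cdot)$ is a weak solution with force $(f-\nabla p)(\cdot,x)$, and \eqref{eq:v0} is \eqref{eq:Duhamel}. Integration over $Y$ gives \eqref{eq:Darcy:1}, while \eqref{eq:Darcy:2} is \eqref{eq:twopressure:3}.

The bound on $K$ holds because $S(t,s)$ is a contraction. For measurability, let $u$ be the strong solution with $u(0)=0$ and force $\theta(t)e_i$, where $\theta\in L^2(0,T)$. The spaces $W_n$ can be chosen independently of $x$. The Galerkin approximations then solve linear differential equations whose coefficients are measurable in $x$, and by uniqueness the whole sequence converges weakly. Therefore
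\[
\int_Yu(t)\dd y=\int_0^t\theta(s)K(s,t,x)e_i\dd s
\]
is measurable in $x$. As $K$ is separately continuous in $s$ and $t$, it is measurable in $x$ for all $(s,t)$, and hence jointly measurable.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Each of the systems \eqref{eq:Darcy} and \eqref{eq:twopressure} has at most one solution.
\end{lemma}

\begin{proof}
Let $(v,p)$ be the difference of two solutions of \eqref{eq:Darcy}. For a.e.\ $x$, let $u$ be the strong solution with $u(0)=0$ and force $-\nabla p(\cdot,x)$. By \eqref{eq:Duhamel}, $\int_Yu\dd y=v$. Testing with $u$ gives
\[
\tfrac12\|u(T)\|_H^2+\int_0^Ta(u,u)\dd t=-\int_0^T\nabla p\cdot v\dd t\,.
\]
The integral of the right-hand side over $\Omega$ is zero, because $\div v=0$ and $p\in L^2(0,T;H^1_0(\Omega))$. Thus, for a.e.\ $x$, $\nabla_yu=0$, and $u=0$ since $u$ vanishes in the solid. Hence $v=0$, and the equation for $u$ becomes
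\[
\nabla p(t,x)\cdot\int_Y\xi\dd y=0\qquad\forall\xi\in W(t)\,.
\]
Since $\Ypp(t,x)$ is connected and periodic, it contains a smooth path $\gamma$ with $\gamma(1)=\gamma(0)+e_j$. For a mollifier $\omega$ with small support, the field
\[
\xi(y)=\sum_{k\in\Z^d}\int_0^1\omega(y-k-\gamma(\tau))\,\gamma'(\tau)\dd\tau
\]
is periodic, solenoidal and supported in $\Ypp(t,x)$, and it has mean $e_j$. So $\nabla p=0$ and $p=0$.

By Lemma~\ref{lem:separation}, two solutions of \eqref{eq:twopressure} therefore have the same $q$ and, by \eqref{eq:v0}, the same $v_0$. Testing \eqref{eq:twopressure:1} with periodised functions from $C_c^\infty(\Ypp(t,x))^d$ shows that their microscopic pressures differ by a constant on the connected set $\Ypp(t,x)$. The constant is zero since both have mean zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:twoscale}. To state the macroscopic result, we extend $p_\e=q_\e+\pbe$ into the solid by $p_\e^{\mathrm{ext}}\coloneqq Q_\e+\widetilde{\pbe}+(1-\chi_\e)p_b$.

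\begin{thm}[Darcy law with memory]\label{thm:Darcy}
System \eqref{eq:Darcy} has a unique solution $(v,p)$, and $\widetilde{v_\e}\rightharpoonup v$ and $p_\e^{\mathrm{ext}}\rightharpoonup p$ weakly in $L^2(\OT)$. If $\vGe=\partial_t\psi_\e\circ\psi_\e^{-1}$ on $\Gamma_\e(t)$, then $\div v=-\partial_t\Theta$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:geometry} implies $\chi_\e\rightharpoonup\Theta$ weakly-$*$ in $L^\infty(\OT)$, and \eqref{eq:data:conv} implies $\widetilde{\pbe}\rightharpoonup\Theta p_b$. Thus $p_\e^{\mathrm{ext}}\rightharpoonup q+p_b$, and the first assertion follows from Theorem~\ref{thm:twoscale} and Lemmas~\ref{lem:separation} and~\ref{lem:unique}.

For the second, let $b_\e\coloneqq\partial_t\psi_\e\circ\psi_\e^{-1}$ and $\phi\in C_c^\infty(\OT)$. We use Reynolds' transport theorem, then $b_\e=v_\e$ on $\Gamma_\e(t)$ and $\div v_\e=0$ in $\Oe(t)$:
\[
0=\int_0^T\!\!\int_{\Oe(t)}\partial_t\phi+\div(\phi b_\e)\dd x\dd t=\int_0^T\!\!\int_\Omega\chi_\e\partial_t\phi+\widetilde{v_\e}\cdot\nabla\phi\dd x\dd t\,.
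\]
In the limit, this is $\partial_t\Theta+\div v=0$.
\end{proof}

\begin{rem}[The position of the viscosity]\label{rem:mu}
In the arXiv version of \cite{WP25}, the cell problems for $\zeta_1,\dots,\zeta_d$ are printed with viscosity $1$ and the memory integral carries a factor $1/\mu$. This agrees with \eqref{eq:Darcy}--\eqref{eq:K} for $\mu=1$. For other $\mu$, it is inconsistent with the two-pressure system \eqref{eq:twopressure}, which is the same as in \cite{WP25}. Indeed, for a fixed periodic geometry, constant $f\ne0$ and otherwise vanishing data, one finds $p=0$ and $v(t)=tK(0,0)f+o(t)$. The matrix $K(0,0)$ is positive definite and does not depend on $\mu$, so no factor $1/\mu$ can occur.
\end{rem}

\appendix
\section{Two-scale convergence}
A sequence $u_\e\in L^2(\OT)$ converges weakly in the two-scale sense to $u\in L^2(\OT\times Y)$ if
\[
\int_0^T\!\!\int_\Omega u_\e(t,x)\,\phi\big(t,x,\tfrac x\e\big)\dd x\dd t\to\int_0^T\!\!\int_\Omega\int_Yu\,\phi\dd y\dd x\dd t
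\]
for all $\phi\in L^2(\OT;C_\#(Y))$. The convergence is strong if the $L^2$-norms converge as well. The definition for functions of $x$ alone is analogous. The next lemma collects the standard facts from \cite{Ngu89,All92,CDG08}, in which time is only a parameter.

\begin{lemma}[Two-scale compactness and unfolding]\label{lem:twoscale}
Let $u_\e$ be bounded in $L^2(\OT)$.
\begin{itemize}
\item[(a)] A subsequence converges weakly in the two-scale sense.
\item[(b)] $u_\e\tsw u$ if and only if $\Te u_\e\rightharpoonup u$ in $L^2(\OT\times Y)$, and likewise for strong convergence.
\item[(c)] If $u_\e\tsw u$ and $\e\nabla u_\e$ is bounded in $L^2$, then $u\in L^2(\OT;H^1_\#(Y))$ and $\e\nabla u_\e\tsw\nabla_yu$.
\item[(d)] If $u_\e\rightharpoonup u$ in $L^2(0,T;H^1_0(\Omega))$, then $u_\e\tsw u$ and, along a subsequence, $\nabla u_\e\tsw\nabla u+\nabla_yu_1$ for some $u_1\in L^2(\OT;H^1_\#(Y))$.
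\end{itemize}
\end{lemma}

The convergence in (b) also holds with any bounded subset of $\R^d$ in place of $Y$, the limit being extended periodically. This is because $\Te u(t,x,y+k)=\Te u(t,x+\e k,y)$ for $k\in\Z^d$, and translations by $\e k$ converge strongly to the identity in $L^2$. Moreover, $\Te$ commutes with $\partial_t$.

\end{document}
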